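\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Lo}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ca}{cap}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\oca}{\overline{\ca}}
\newcommand{\cv}{\ca_{\mathrm{var}}}
\newcommand{\loc}{\mathrm{loc}}

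\begin{document}

\title[$p$-parabolic capacities in arbitrary open sets]
{On $p$-parabolic capacities in arbitrary open sets: equivalence,
capacitability and polar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the variational $p$-parabolic capacity and the capacity defined
through measure data problems are comparable on all Borel sets. No regularity
of the underlying open set is needed, and the constants depend only on
$p\in(1,\infty)$. The result extends to monotone operators with measurable
coefficients. We also prove that all Borel sets are capacitable for the second
capacity, which answers a question of Avelin and Saari. As an application, we
find for $1<p<2$ the optimal integrability condition under which the polar set
of a supercaloric function has capacity zero. This solves a problem of Moring
and Scheven.
\end{abstract}

\maketitle

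\section{Introduction}

This paper is concerned with capacities associated with the equation
\begin{equation}\label{eq:pde}
\Lo u:=\partial_tu-\Div\A(x,t,\nabla u)=0,
\end{equation}
whose prototype is the parabolic $p$-Laplace equation, with
$\A(x,t,\xi)=|\xi|^{p-2}\xi$. Throughout, $1<p<\infty$, $\Omega\subset\R^n$ is
a nonempty open set and $\Omega_T=\Omega\times(0,T)$. The Carath\'eodory
function $\A\colon\Omega\times\R\times\R^n\to\R^n$ satisfies, for some
$\Lambda\ge1$, a.e.\ $(x,t)$ and all $\xi\ne\xi'$,
\begin{equation}\label{eq:structure}
\begin{gathered}
\A(x,t,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p,\qquad
|\A(x,t,\xi)|\le\Lambda|\xi|^{p-1},\\
\big(\A(x,t,\xi)-\A(x,t,\xi')\big)\cdot(\xi-\xi')>0.
\end{gathered}
\end{equation}
For the prototype, $\Lambda=1$. We first compare the two standard capacities
for \eqref{eq:pde} without assumptions on $\partial\Omega$, and pass from
compact sets to Borel sets. We then use the results to study polar sets in the
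fast diffusion range.

\subsection*{Capacities in earlier work}
A parabolic capacity can be defined by maximizing the mass of a measure whose
potential is at most one, or by minimizing a Sobolev type quantity. In the
linear case the two definitions were shown to be equivalent by
Pierre~\cite{Pi}. For nonlinear equations, the first approach was developed by
Kinnunen, Korte, Kuusi and Parviainen~\cite{KKKP}. It is the one behind the
recent Wiener criterion of Avelin and Parviainen~\cite{AP}. Variational
capacities were studied by Droniou, Porretta and Prignet~\cite{DPP}, and by
Avelin, Kuusi and Parviainen~\cite{AKP}, who proved an equivalence for compact
sets in the degenerate range.

Moring and Scheven \cite[Theorem~1.1]{MS} obtained the equivalence for the
parabolic $p$-Laplace equation and all $1<p<\infty$. Their theorem concerns
compact sets and bounded $\Omega$ with uniformly $p$-fat complement. Its
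constants depend on $n$, $p$ and the fatness parameter, which enters through
Hardy's inequality.

\subsection*{The capacities considered here}
Let $X$ be the completion of $C_0^\infty(\Omega)$ in the norm
$\|\nabla\phi\|_{L^p}+\|\phi\|_{L^2}$. For bounded $\Omega$ this is
$W^{1,p}_0(\Omega)\cap L^2(\Omega)$. For an open interval $I$, let $\X(I)$
consist of the functions that lie in $L^p(J;X)\cap L^\infty(J;L^2(\Omega))$ for
every bounded interval $J\subset I$. As in \cite{KKKP}, for
$E\subset\Omega_\infty$ we put
\begin{equation}\label{eq:cap}
\ca(E)=\sup\{\mu(\Omega_\infty):\spt\mu\subset E\}.
\end{equation}
Here $\mu$ ranges over the nonnegative Radon measures on $\Omega_\infty$ such
that $\Lo u=\mu$ for some $u\in\X(0,\infty)$ with $0\le u\le1$ and zero initial
values in the $L^2$-sense. The corresponding outer capacity is
\[
\oca(E)=\inf\{\ca(U):U\supset E\text{ open}\}.
\]
For the variational capacity we follow \cite{MS}. Let
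\[
\|v\|_{\mathcal W(\Omega_T)}=\iint_{\Omega_T}|\nabla v|^p\dd x\dd t
+\|\partial_tv\|_{\mathcal V'(\Omega_T)}^{p'}
+\sup_{0<t<T}\int_\Omega v^2\dd x,
\]
where $\|\partial_tv\|_{\mathcal V'(\Omega_T)}$ is the supremum of
$|\iint v\,\partial_t\phi\dd x\dd t|$ over $\phi\in C_0^\infty(\Omega_T)$ with
$\|\nabla\phi\|_{L^p(\Omega_T)}\le1$. For compact $K\subset\Omega_T$,
\[
\cv(K,\Omega_T)=\inf\big\{\|v\|_{\mathcal W(\Omega_T)}:
v\in C_0^\infty(\Omega\times\R),\ v\ge\chi_K\big\}.
\]
For an open set one takes the supremum over its compact subsets, and for an
arbitrary set the infimum over its open supersets.

\subsection*{Equivalence of the capacities}
We call $\Omega$ \emph{$p$-hyperbolic} if for every ball $B\subset\R^n$ there
is $C$ such that $\|\phi\|_{L^p(B)}\le C\|\nabla\phi\|_{L^p(\Omega)}$ for all
$\phi\in C_0^\infty(\Omega)$. Every bounded open set has this property, and so
does every open set if $p<n$. It fails for $\Omega=\R^n$ if $p\ge n$.

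\begin{theorem}\label{thm:equivalence}
Let $1<p<\infty$, $0<T\le\infty$, and let $\Omega\subset\R^n$ be open. If
$T=\infty$, suppose that $\Omega$ is $p$-hyperbolic. Then there is
$c=c(p,\Lambda)$ such that
\[
c^{-1}\ca(E)\le\cv(E,\Omega_T)\le c\,\ca(E)
\]
for every Borel set $E\subset\Omega_T$. With $\oca$ in place of $\ca$, this
holds for all sets $E\subset\Omega_T$.

If $\Omega$ is not $p$-hyperbolic, then $\ca(K)<\infty=\cv(K,\Omega_\infty)$
for every nonempty compact set $K\subset\Omega_\infty$.
\end{theorem}

Thus the theorem identifies all cylinders in which the equivalence holds. The
constant is independent of $n$, $\Omega$ and $T$; we do not determine its best
value. It also follows that all operators satisfying \eqref{eq:structure} have
comparable capacities.

Compact sets are treated in Section~\ref{sec:compact}. As in \cite{Pi,AKP,MS},
the upper bound comes from an equation that runs backwards in time. We use
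neither balayage nor boundary regularity. Hardy's inequality is replaced by the
approximation argument of Appendix~\ref{app}, which discretizes time before
approximating in space.

\subsection*{Capacitability}
The passage to Borel sets rests on the next theorem.

\begin{theorem}\label{thm:choquet}
Let $1<p<\infty$ and let $\Omega\subset\R^n$ be open. Then $\oca$ is countably
subadditive on the subsets of $\Omega_\infty$. It is continuous along
increasing sequences of arbitrary sets and along decreasing sequences of
compact sets. Every Borel set $E\subset\Omega_\infty$ satisfies
\[
\sup\{\ca(K):K\subset E\text{ compact}\}=\ca(E)
=\inf\{\ca(U):U\supset E\text{ open}\}.
\]
\end{theorem}

The second equality was posed as an open question by Avelin and Saari
\cite[Remark~2.11]{AS}, for $p>2$ and smooth bounded $\Omega$. They observed
that it would follow from strong subadditivity. We do not prove that property
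and do not need it. Subadditivity and inner regularity of $\ca$ were obtained
in \cite{KKKP} in the setting considered there; the difficulty for $p$ near $1$
is described in \cite[Remark~3.4]{MS}. The appendix of \cite{MS} states inner
regularity of $\cv$ up to a constant under the fatness assumption; we do not
use it. For elliptic monotone operators, see \cite{DS}.

Together, the two theorems give
$\cv(\bigcup_iE_i,\Omega_T)\le c(p)\sum_i\cv(E_i,\Omega_T)$. In \cite{MS},
subadditivity is shown for a fractional power of $\cv$.

Theorem~\ref{thm:choquet} is proved in Section~\ref{sec:choquet}. Potentials
can jump in time and need not be quasicontinuous. We approximate them from
above by quasicontinuous functions that are almost supersolutions, using a
backward equation with a large absorption term.

\subsection*{Application to polar sets}
Let $u$ be supercaloric for the parabolic $p$-Laplace equation, see
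Section~\ref{sec:polar}, and let $1<p<2$. By \cite[Theorem~1.3]{MS}, the set
$\{u=\infty\}$ has capacity zero if $u\in L^s_{\loc}$, where
$s=\frac np(2-p)$ for $p>\frac{2n}{n+1}$ and $s>\frac np(2-p)$ otherwise.
Moring and Scheven ask whether this assumption can be relaxed. It can for
$n\ge2$, and the optimal condition does not involve the dimension.

\begin{theorem}\label{thm:polar}
Let $1<p<2$, $0<T\le\infty$, and let $\Omega\subset\R^n$ be open.
\begin{enumerate}[(i)]
\item Let $u$ be supercaloric in $\Omega_T$. Suppose that every point lies in
an open cylinder $Q\Subset\Omega_T$ with
\begin{equation}\label{eq:dini}
\int_1^\infty\Big(\iint_Q\min\{u_+,\lambda\}\dd x\dd t\Big)^{-\frac1{p-1}}
\dd\lambda=\infty.
\end{equation}
Then $\oca(\{u=\infty\})=0$. This applies in particular if
$u\in L^{2-p}_{\loc}(\Omega_T)$.
\item Let $n\ge2$, and let $\Psi\colon[1,\infty)\to(0,\infty)$ be nondecreasing
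with $\int_1^\infty\Psi^{-1/(p-1)}\dd\lambda<\infty$. Then there is a positive
supercaloric function $u$ in $\Omega_T$ such that $\ca(\{u=\infty\})>0$ and
\[
\iint_Q\min\{u,\lambda\}\dd x\dd t\le C_Q\Psi(\lambda)
\qquad\text{for all }\lambda\ge1\text{ and }Q\Subset\Omega_T.
\]
In particular, $L^{2-p}_{\loc}$ in \textup{(i)} cannot be replaced by
$\bigcap_{s<2-p}L^s_{\loc}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:equivalence} transfers both statements to $\cv$. For $n=1$,
the exponent $\frac{2-p}p$ of \cite{MS} cannot be lowered, see
Remark~\ref{rem:polar}. Hence the critical exponent for $1<p<2$ is
$\min\{1,\frac np\}(2-p)$. For $p>2$ it is $p-2$, by \cite{MS}.

\section{Preliminaries}

Constants denoted by $c$ depend only on $p$ and $\Lambda$, while $C$ may depend
on further fixed data. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and
$\|\mu\|$ for the total mass of a measure. We abbreviate
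$\A(\nabla u)=\A(x,t,\nabla u)$, $a(\xi)=|\xi|^{p-2}\xi$ and
$\Delta_pu=\Div a(\nabla u)$. Equations and inequalities are understood in the
sense of distributions, and Lebesgue measure is usually omitted from integrals.
A subscript $h$ denotes mollification in time with a nonnegative even kernel
supported in $(-h,h)$.

\subsection{Parabolic function spaces}
The space $X$ is separable, reflexive and dense in $L^2(\Omega)$. It embeds in
$W^{1,p}_{\loc}(\R^n)$, and lattice operations and truncations act continuously
on it. For a bounded open interval $J=(t_1,t_2)$ let
\[
W(J)=\{v\in L^p(J;X):\partial_tv\in L^{p'}(J;X')\},
\]
with its usual norm. This reflexive space embeds in $C(\overline J;L^2(\Omega))$
and admits integration by parts in time \cite[Section~III.1]{Sh}. Since
$C^\infty(\overline J;X)$ is dense in it, so are the restrictions of functions
in $C_0^\infty(\Omega\times\R)$.

We use the following existence theorem \cite[Proposition~III.4.1]{Sh}. Let
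$A(t)\colon X\to X'$ be measurable in $t$, monotone and hemicontinuous, with
\[
\|A(t)\phi\|_{X'}\le C(1+\|\phi\|_X^{p-1}),\qquad
\langle A(t)\phi,\phi\rangle\ge C^{-1}\|\nabla\phi\|_p^p.
\]
Then for $f\in L^{p'}(J;X')$ the problem $\partial_tu+A(t)u=f$, $u(t_1)=0$, has
a unique solution $u\in W(J)$.

For $\delta>0$ put $\beta_\delta(s)=\min\{s_+,\delta\}$ and
$\Phi_\delta(s)=\int_0^s\beta_\delta$.

\begin{lemma}\label{lem:test}
Let $y\in\X(I)$, $G\in L^{p'}_{\loc}(I;L^{p'}(\Omega))$ and
$f\in L^\infty_{\loc}(I;L^2(\Omega))$. Let $\mu\ge0$ be a Radon measure with
$\partial_ty-\Div G\le\mu+f$ in $\Omega\times I$. Let $\eta=\xi+\zeta\ge0$,
where $\xi\in C_0^\infty(I)$ and $\zeta\in C_0^\infty(\Omega\times I)$, and
assume that $\xi=0$ or $\|\mu\|<\infty$. Then
\begin{equation}\label{eq:test}
\iint-\Phi_\delta(y)\partial_t\eta+G\cdot\nabla(\eta\beta_\delta(y))
\le\delta\int\eta\dd\mu+\iint f\eta\beta_\delta(y).
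\end{equation}
If $f=0$, $\|\mu\|<\infty$, and $y\le0$ for times before some $t_1\in I$, then
for a.e.\ $t>t_1$,
\begin{equation}\label{eq:test2}
\int_\Omega\Phi_\delta(y(t))+\int_{t_1}^t\!\int_\Omega G\cdot\nabla\beta_\delta(y)
\le\delta\,\mu(\Omega\times(I\cap(-\infty,t])).
\end{equation}
\end{lemma}

\begin{proof}
Let $J\Subset I$ contain the time support of $\eta$. Choose
$\psi_i\in C_0^\infty(\Omega\times J)$ with $\psi_i\to y_h$ in $L^p(J;X)$. Test
the mollified inequality with $\eta\beta_\delta(\psi_i)$. The measure term is at
most $\delta\int\eta\dd\mu_h$. As $\partial_ty_h\in L^\infty(J;L^2(\Omega))$, we
may let $i\to\infty$ in the other terms. Now use
$\beta_\delta(y_h)\partial_ty_h=\partial_t\Phi_\delta(y_h)$, integrate by parts
and let $h\to0$. This gives \eqref{eq:test}. Approximating the characteristic
function of a time interval by $\eta=\xi$ gives \eqref{eq:test2}.
\end{proof}

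The next lemma is a version of the theorem of Boccardo and Murat~\cite{BM}.

\begin{lemma}\label{lem:compactness}
Let $(w_j)$ be bounded in $L^p(J;X)\cap L^\infty(J;L^2(\Omega))$ for every
bounded interval $J$. Suppose that $\Lo w_j$ are signed measures with locally
uniformly bounded variation. Then there is $w\in\X(\R)$ such that, along a
subsequence, $w_j\to w$ in $L^1_{\loc}$ and a.e., $\nabla w_j\to\nabla w$ a.e.,
and $\Lo w_j\to\Lo w$ in the sense of distributions.
\end{lemma}

\begin{proof}
By the equation, the spatial mollifications of $w_j$ at a fixed scale $\eps$ are
bounded in $BV$ locally in space-time. They differ from $w_j$ by $O(\eps)$ in
$L^p_{\loc}$, uniformly in $j$. Hence a subsequence converges in $L^1_{\loc}$
and a.e.\ to some $w\in\X(\R)$. Put
\[
\Theta_{ij}=(\A(\nabla w_i)-\A(\nabla w_j))\cdot(\nabla w_i-\nabla w_j)\ge0.
\]
Applying \eqref{eq:test} to $y=\pm(w_i-w_j)$ with compactly supported $\eta$, we
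get
\[
\iint_{\{|w_i-w_j|<\delta\}}\eta\,\Theta_{ij}\le C(\eta)\delta .
\]
Thus $\Theta_{ij}\to0$ locally in measure as $i,j\to\infty$. For $M,\eps>0$, the
minimum of $(\A(x,t,\xi)-\A(x,t,\xi'))\cdot(\xi-\xi')$ over $|\xi|,|\xi'|\le M$,
$|\xi-\xi'|\ge\eps$, is positive for a.e.\ $(x,t)$. Together with the $L^p$
bound, this shows that $(\nabla w_j)$ is locally Cauchy in measure. So a
subsequence converges a.e.\ to $\nabla w$, and
$\A(\nabla w_j)\rightharpoonup\A(\nabla w)$ in $L^{p'}_{\loc}$.
\end{proof}

\subsection{Potentials}

\begin{definition}
A \emph{potential} is a function $u\in\X(\R)$ with $0\le u\le1$ that vanishes
before some time, and for which $\mu_u:=\Lo u$ is a finite nonnegative measure
on $\Omega\times\R$.
\end{definition}

By \eqref{eq:test2} with $\delta=1$ and with $\delta\to0$, every potential
satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:energy}
\tfrac12\|u(t)\|_2^2+\Lambda^{-1}\int_{-\infty}^t\|\nabla u\|_p^p
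\le\mu_u(\Omega\times(-\infty,t]),\qquad \|u(t)\|_1\le\|\mu_u\|.
\end{equation}
In particular, $u$ vanishes before the support of $\mu_u$. Suppose that $u_j$
are potentials whose measures have bounded mass and are supported in
$\{t\ge t_0\}$. By \eqref{eq:energy} and Lemma~\ref{lem:compactness}, a
subsequence converges to a potential $u$, and $\mu_{u_j}\to\mu_u$ vaguely. We
write $u_j\to u$ for this convergence.

We need three more properties. The first is that the measures can be
restricted.

\begin{lemma}\label{lem:restriction}
Let $I=(t_0,\infty)$, $u\in\X(I)$, $0\le u\le1$, and $\mu=\Lo u\ge0$ in
$\Omega\times I$. For every compact $K\subset\Omega\times I$, the measure
$\nu=\mu|_K$ equals $\mu_w$ for some potential $w$.
\end{lemma}

\begin{proof}
Let $J=(t_1,t_2)\Subset I$ with $K\subset\Omega\times J$, and let $h$ be small.
For $\phi\in C_0^\infty(\Omega\times J)$,
\[
\Big|\int\phi\dd\nu_h\Big|\le\int|\phi|\dd\mu_h
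=\iint\partial_tu_h|\phi|+[\A(\nabla u)]_h\cdot\nabla|\phi|
\le C(h)\|\phi\|_{L^p(J;X)}.
\]
So there is $w^h\in\X(\R)$ with $\Lo w^h=\nu_h$ that vanishes before the support
of $\nu_h$. By \eqref{eq:test2}, applied to $-w^h$ and to $w^h$,
\begin{equation}\label{eq:low}
w^h\ge0,\qquad\iint_{\{w^h\le1\}}|\nabla w^h|^p\le\Lambda\|\nu\|.
\end{equation}
Put $y=w^h-u_h$ and $R_h=\A(\nabla u_h)-[\A(\nabla u)]_h$. Then $R_h\to0$ in
$L^{p'}(\Omega\times J)$, and
\[
\partial_ty-\Div\big(\A(\nabla w^h)-\A(\nabla u_h)+R_h\big)=\nu_h-\mu_h\le0 .
\]
Letting $\delta\to\infty$ in \eqref{eq:test2} gives, for a.e.\ $t\in J$,
\[
\tfrac12\|y_+(t)\|_2^2+\int_{t_1}^t\!\int_\Omega
(\A(\nabla w^h)-\A(\nabla u_h))\cdot\nabla y_+
\le\|R_h\|_{L^{p'}(\Omega\times J)}\|\nabla y_+\|_{L^p(\Omega\times J)}.
\]
By \eqref{eq:structure} and Young's inequality, $\chi_{\{y>0\}}\nabla w^h$ is
bounded in $L^p(\Omega\times J)$. Consequently $y_+\to0$ in
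$L^\infty(J;L^2(\Omega))$. On $\{y\le0\}$ we have $w^h\le1$, so \eqref{eq:low}
bounds the rest of the gradient. Since $t_2$ is arbitrary,
Lemma~\ref{lem:compactness} applies. It gives a limit $w$ with $\Lo w=\nu$ that
vanishes for $t<t_1$ and satisfies $0\le w\le u$ afterwards.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $u,w$ be potentials with $w\le u$ a.e.\ in $\{t<\tau\}$. If $\spt\mu_w$ is a
compact subset of $\{t<\tau\}$, then $\|\mu_w\|\le\|\mu_u\|$.
\end{lemma}

\begin{proof}
Put $y=u-w$ and $G=\A(\nabla u)-\A(\nabla w)$. Take
$\zeta\in C_0^\infty(\Omega\times(-\infty,\tau),[0,1])$ with $\zeta=1$ on
$\spt\mu_w$. Take $\xi\in C_0^\infty((-\infty,\tau),[0,1])$ that equals $1$ on
$\spt\zeta$ and increases only at times when $u$ vanishes. We use
\eqref{eq:test} with $\eta=\xi-\zeta$ and $\mu=\mu_u$. Dropping the nonnegative
terms $-\Phi_\delta(y)\xi'$ and $\eta\,G\cdot\nabla\beta_\delta(y)$, we find
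\[
\frac1\delta\iint\Phi_\delta(y)\partial_t\zeta-\beta_\delta(y)\,G\cdot\nabla\zeta
\le\int(\xi-\zeta)\dd\mu_u .
\]
We have $y\ge0$ on $\spt\zeta$, and $G=0$ a.e.\ on $\{y=0\}$. So as $\delta\to0$
the left-hand side tends to
$\iint y\,\partial_t\zeta-G\cdot\nabla\zeta=\|\mu_w\|-\int\zeta\dd\mu_u$.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $w$ be a potential such that $\nu=\mu_w$ has compact support. Let
$\phi\in\X(\R)$ satisfy $\phi\ge1$ a.e.\ in a neighborhood of $\spt\nu$, and
$\partial_t\phi-\Div G+f\ge0$ with $G\in L^{p'}(\Omega\times\R)$ and
$f\in L^1(\Omega\times\R)$. Then for a.e.\ $\tau$ after the support of $\nu$,
\[
\|\nu\|\le\int_\Omega w(\tau)\phi(\tau)+\int_{-\infty}^\tau\!\int_\Omega
\A(\nabla w)\cdot\nabla\phi+G\cdot\nabla w+fw .
\]
\end{lemma}

\begin{proof}
The measure $\nu_h=\partial_tw_h-\Div[\A(\nabla w)]_h$ is a positive functional
on $L^p(J;X)$ for bounded $J$. Let $\zeta\ge0$ be a cutoff function that equals
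$1$ near $\spt\nu$ and is supported in the given neighborhood. For small $h$,
\[
\langle\nu_h,\phi_h\rangle=\langle\nu_h,\zeta\phi_h\rangle
\ge\langle\nu_h,\zeta\rangle=\|\nu\|.
\]
Test the mollified inequality for $\phi$ with $w_h\chi_{\{t<\tau\}}$. This is
allowed, since that function is a limit, in $L^p(J;X)$ and a.e., of test
functions with values in $[0,1]$. Add the two inequalities. The time derivatives
combine to $\int_\Omega w_h(\tau)\phi_h(\tau)$, and $h\to0$ gives the claim.
\end{proof}

For $\phi\in C_0^\infty(\Omega\times\R)$ with $\phi\ge1$ on $\spt\nu$, the
equation for $w$ gives directly
\begin{equation}\label{eq:smoothdual}
\|\nu\|\le\int_\Omega w(\tau)\phi(\tau)+\int_{-\infty}^\tau\!\int_\Omega
\A(\nabla w)\cdot\nabla\phi-w\,\partial_t\phi
\end{equation}
for a.e.\ $\tau$ after the support of $\nu$.

\subsection{Correctors}

\begin{definition}
Fix $S\in\R$. Let $u$ be a potential with $\spt\mu_u\subset\{t\le S\}$, and let
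$\lambda\ge0$. A \emph{$\lambda$-corrector} of $u$ is a nonnegative
$z\in\X(\R)$ that vanishes for $t>S$ and solves
\[
-\partial_tz+\lambda z-\Delta_pz=\mu_u .
\]
\end{definition}

The measure cancels in the equation for $v=u+z$:
\begin{equation}\label{eq:v}
\partial_tv=\Div\big(\A(\nabla u)-a(\nabla z)\big)+\lambda z .
\end{equation}
Hence $v\ge u$, and $v\in W(J)$ for every bounded $J$.

\begin{lemma}\label{lem:corrector}
\begin{enumerate}[(i)]
\item Every $\lambda$-corrector $z$ of $u$ satisfies
\[
\esssup_{t\in\R}\|z(t)\|_2^2+\iint|\nabla z|^p\le c\|\mu_u\|.
\]
\item If $z_\lambda$ is a $\lambda$-corrector of $u$ for every $\lambda\in\N$,
then $z_\lambda\to0$ in $L^p(J;X)\cap L^2(\Omega\times J)$ as
$\lambda\to\infty$, for every bounded $J$.
\item Let $u_j\to u$ be potentials with $\sup_j\|\mu_{u_j}\|<\infty$, and let
$z_j$ be $\lambda$-correctors of $u_j$, with $\lambda$ and $S$ fixed. Then $u$
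has a $\lambda$-corrector $z$ such that, along a subsequence,
$u_j+z_j\rightharpoonup u+z$ in $W(J)$ for every bounded $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the time regularization of Landes~\cite{La},
\[
u^\lambda(t)=\lambda\int_t^\infty e^{\lambda(t-s)}u(s)\dd s,\qquad
\partial_tu^\lambda=\lambda(u^\lambda-u),
\]
so that $u^0=0$. By \eqref{eq:v}, the function $y=u+z-u^\lambda\in W(J)$ solves
\[
-\partial_ty+\lambda y-\Delta_pz=-\Div\A(\nabla u).
\]
Put $\tau=S+1$ and test with $y$. For $t<\tau$ this gives
\begin{multline}\label{eq:landes}
\tfrac12\|y(t)\|_2^2+\int_t^\tau\!\int_\Omega\big(\lambda y^2+|\nabla z|^p\big)\\
=\tfrac12\|u(\tau)-u^\lambda(\tau)\|_2^2
+\int_t^\tau\!\int_\Omega\A(\nabla u)\cdot\nabla y
-a(\nabla z)\cdot\nabla(u-u^\lambda).
\end{multline}
Here we used that $u$ is continuous in $L^2(\Omega)$ for times after $S$, where
its measure vanishes. The map $u\mapsto u^\lambda$ does not increase the norms
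of $u$ in $L^\infty(\R;L^2(\Omega))$ and of $\nabla u$ in
$L^p(\Omega\times\R)$. By \eqref{eq:energy} and Young's inequality, the
left-hand side of \eqref{eq:landes} is therefore at most $c\|\mu_u\|$. This
proves (i).

For (ii) we may take $J=(t,\tau)$. The bound just proved shows that $y\to0$ in
$L^2(\Omega\times J)$ as $\lambda\to\infty$. Hence $\nabla y\rightharpoonup0$ in
$L^p(\Omega\times J)$. Moreover, $u^\lambda\to u$ in
$L^p(J;X)\cap L^2(\Omega\times J)$, and $u^\lambda(\tau)\to u(\tau)$ in
$L^2(\Omega)$. So the right-hand side of \eqref{eq:landes} tends to zero, and
$\nabla z_\lambda\to0$ in $L^p(\Omega\times J)$. Also
$z_\lambda=y+u^\lambda-u\to0$ in $L^2(\Omega\times J)$. By (i), it then
converges in $L^p(J;L^2(\Omega))$ as well.

For (iii), reverse time and apply Lemma~\ref{lem:compactness} to $z_j$, with
the $p$-Laplace operator and the measures $\mu_{u_j}-\lambda z_j$. The required
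bounds come from (i), and the limit is a corrector of $u$. By \eqref{eq:v},
$u_j+z_j$ is bounded in $W(J)$, so it converges weakly.
\end{proof}

\section{Nonlinear parabolic capacity and variational capacity}
\label{sec:compact}

\subsection{Basic properties of the nonlinear capacity}
By Lemma~\ref{lem:restriction} and the inner regularity of Radon measures,
\eqref{eq:cap} can be written as
\begin{equation}\label{eq:cap2}
\ca(E)=\sup\{\|\mu_w\|:w\text{ a potential},\
\spt\mu_w\text{ a compact subset of }E\}.
\end{equation}
We use this formula to define $\ca$, and then $\oca$, for all
$E\subset\Omega\times\R$. It shows that $\ca(E)$ is the supremum of $\ca(K)$
over compact $K\subset E$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item $\ca$ is countably subadditive on Borel sets, and $\oca$ on all sets.
\item Let $J$ be a bounded open interval and $r=\max\{p,p'\}$. For
$\phi\in C_0^\infty(\Omega\times\R)$,
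\[
\ca\big(\{|\phi|>1\}\cap(\Omega\times J)\big)
\le C\big(\|\phi\|_{W(J)}+\|\phi\|_{W(J)}^r\big),\qquad C=C(p,\Lambda,J).
\]
In particular, compact sets have finite capacity.
\item If compact sets $K_j$ decrease to $K$, then $\ca(K_j)\to\ca(K)$.
Consequently $\oca(K)=\ca(K)$ for every compact set $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $w$ is a potential and $E$ is Borel, then $\mu_w(E)\le\ca(E)$ by
Lemma~\ref{lem:restriction}. This gives the first claim. Applied to open sets,
it gives the second.

(ii) By (i) it suffices to consider $\{\phi>1\}$. Let $w$ be admissible in
\eqref{eq:cap2} for the part of this set in $\Omega\times J$, and put
$m=\|\mu_w\|$. By \eqref{eq:smoothdual} with $\tau\in J$, and by
\eqref{eq:energy},
\[
m\le C\|\phi\|_{W(J)}\big(m^{1/2}+m^{1/p}+m^{1/p'}\big).
\]
The claim follows by distinguishing $m\le1$ and $m>1$.

(iii) Choose potentials $w_j$ with $\spt\mu_{w_j}\subset K_j$ and
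$\|\mu_{w_j}\|\ge\ca(K_j)-1/j$. A subsequence converges to a potential $w$. All
supports lie in $K_1$, so $\spt\mu_w\subset K$ and
$\|\mu_w\|=\lim_j\ca(K_j)$. For the last claim, let $K_j$ be compact
neighborhoods of $K$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $U\subset\Omega\times(0,S)$ be open, with $S<\infty$ and $\ca(U)<\infty$.
There is a potential $u$ such that $u=1$ a.e.\ in $U$,
$\spt\mu_u\subset\overline U$ and $\|\mu_u\|\le\ca(U)$. It has a
$\lambda$-corrector for every $\lambda\ge0$.
\end{lemma}

\begin{proof}
Exhaust $U$ by compact sets $K_k$. Let $u_k\in\X(\R)$ vanish for $t\le0$ and
solve
\[
\Lo u_k=f_k:=k\chi_{K_k}\big(1-\beta_1(u_k)\big).
\]
The existence theorem applies because $\beta_1$ is bounded and nondecreasing,
with $s\beta_1(s)\ge0$. Testing with $(u_k)_-$ and $(u_k-1)_+$ gives
$0\le u_k\le1$. Thus $u_k$ is a potential, and
\[
k\iint_{K_k}(1-u_k)=\|\mu_{u_k}\|\le\ca(U).
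\]
A subsequence converges to a potential $u$ with the first three properties.

Let $\hat z_k$ vanish for $t\ge S$ and solve, backwards in time,
\[
-\partial_t\hat z_k-e^{\lambda(p-2)t}\Delta_p\hat z_k=e^{-\lambda t}f_k .
\]
Then $\hat z_k\ge0$, and $e^{\lambda t}\hat z_k$ is a $\lambda$-corrector of
$u_k$. By Lemma~\ref{lem:corrector}(iii), $u$ has one too.
\end{proof}

\subsection{Equivalence for compact sets}

\begin{proposition}\label{prop:compact}
Let $0<T\le\infty$, and let $\Omega$ be $p$-hyperbolic if $T=\infty$. Then
$c^{-1}\ca(K)\le\cv(K,\Omega_T)\le c\,\ca(K)$ for every compact
$K\subset\Omega_T$.
\end{proposition}

\begin{proof}
Let $w$ be a potential with $\spt\mu_w\subset K$, and put $m=\|\mu_w\|$. Let
$v\in C_0^\infty(\Omega\times\R)$ with $v\ge\chi_K$. We use
\eqref{eq:smoothdual} with $\phi=v$ and $\tau<T$. Since
$C_0^\infty(\Omega_\tau)$ is dense in $L^p(0,\tau;X)$,
\[
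\Big|\iint_{\Omega_\tau}w\,\partial_tv\Big|
\le\|\partial_tv\|_{\mathcal V'(\Omega_T)}\|\nabla w\|_{L^p(\Omega_\tau)}.
\]
By \eqref{eq:energy} and Young's inequality,
\begin{align*}
m&\le c\Big(m^{1/2}\|v(\tau)\|_2+m^{1/p'}\|\nabla v\|_{L^p(\Omega_T)}
+m^{1/p}\|\partial_tv\|_{\mathcal V'(\Omega_T)}\Big)\\
&\le\tfrac12m+c\|v\|_{\mathcal W(\Omega_T)}.
\end{align*}
This proves the lower bound.

For the upper bound, let $U\Subset\Omega\times(0,S)$ be an open neighborhood of
$K$. Take $u$ from Lemma~\ref{lem:open} and a $0$-corrector $z$ of $u$. Then
$v=u+z\ge\chi_U$, and $\partial_tv=\Div F$ with
$F=\A(\nabla u)-a(\nabla z)$. By \eqref{eq:energy} and
Lemma~\ref{lem:corrector}(i),
\[
\iint\big(|\nabla v|^p+|F|^{p'}\big)+\sup_t\|v(t)\|_2^2\le c\,\ca(U).
\]
Fix $\tau>S$, and let $\zeta\in C_0^\infty(\Omega)$ equal $1$ on the projection
of $\overline U$ to $\Omega$. For $\phi\in C_0^\infty(\Omega)$, the equation for
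$u$ gives
\[
\int_\Omega v(\tau)\phi=\int_\Omega u(\tau)\zeta\phi
-\iint_{\Omega_\tau}\A(\nabla u)\cdot\nabla((1-\zeta)\phi).
\]
So condition \eqref{eq:trace} of Lemma~\ref{lem:approx} holds, with any ball
containing $\spt\zeta$. That lemma yields $\cv(K,\Omega_T)\le c\,\ca(U)$. We
take the infimum over $U$ and use Lemma~\ref{lem:basic}(iii).
\end{proof}

\section{Capacitability of Borel sets}\label{sec:choquet}

We write q.e.\ for ``outside a set with $\oca=0$''. We first construct
quasicontinuous representatives by the usual argument, cf.~\cite{Pi,DPP}.

\begin{lemma}\label{lem:qc}
Let $J$ be a bounded open interval. For every $v\in W(J)$ there is a function
$\tilde v$ on $\Omega\times J$, unique q.e., with the following property. Every
sequence in $C_0^\infty(\Omega\times\R)$ that converges to $v$ in $W(J)$ has a
subsequence that converges to $\tilde v$ uniformly outside open sets of
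arbitrarily small capacity. Moreover:
\begin{enumerate}[(i)]
\item For every $E\subset\Omega\times J$, the set
$\mathcal K(E)=\{v\in W(J):\tilde v\ge1\text{ q.e.\ on }E\}$ is weakly closed.
\item If $U\subset\Omega\times J$ is open and $v\ge1$ a.e.\ in $U$, then
$v\in\mathcal K(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|\phi_{i+1}-\phi_i\|_{W(J)}\le4^{-i}$, then by Lemma~\ref{lem:basic}(ii)
the open set $\{|\phi_{i+1}-\phi_i|>2^{-i}\}\cap(\Omega\times J)$ has capacity
at most $C2^{-i}$. Subadditivity gives the asserted convergence. Interlacing two
rapidly converging sequences shows that the limit is unique q.e. In particular,
$v\mapsto\tilde v$ is linear.

(i) The set is convex, so it suffices to show that it is closed. Let
$v_i\in\mathcal K(E)$ converge to $v$. Choose smooth $\phi_i$ with
$\|\phi_i-v_i\|_{W(J)}\le2^{-i}$, and with $|\phi_i-\tilde v_i|\le2^{-i}$
outside a set of outer capacity at most $2^{-i}$. Then
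$\liminf_i\phi_i\ge1$ q.e.\ on $E$, and a subsequence of $(\phi_i)$ tends to
$\tilde v$ q.e.

(ii) Let $K\subset U$ be compact, and let $\zeta\in C_0^\infty(U)$ equal $1$
near $K$. Multiplication by $\zeta$ is bounded on $W(J)$. We can write
$\partial_t(\zeta v)=\Div F+f$ with compactly supported $F\in L^{p'}$ and
$f\in L^{p'}(J;L^2(\Omega))$. Hence the space-time mollifications $\psi_i$ of
$\zeta v$ converge to $\zeta v$ in $W(J)$. If smooth functions $\phi_i$ tend to
$v$, then so do $\psi_i+(1-\zeta)\phi_i$, and the latter are eventually at least
$1$ on $K$. Thus $v\in\mathcal K(K)$. Now exhaust $U$ by compact sets.
\end{proof}

The main step is the following lemma.

\begin{lemma}\label{lem:upward}
Let $S<\infty$, and let $E_j$ be an increasing sequence of subsets of
$\Omega_S$ with union $E$. Then $\oca(E)=\lim_j\oca(E_j)$.
\end{lemma}

\begin{proof}
We may assume that $L=\lim_j\oca(E_j)<\infty$. Put $J=(-1,S+1)$.

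\emph{Step 1: quasicontinuous majorants.} Choose open sets $U_j$ with
$E_j\subset U_j\subset\Omega_S$ and $\ca(U_j)\le L+1/j$. Let $u_j$ be their
potentials from Lemma~\ref{lem:open}. Along a subsequence, $u_j\to u$, where $u$
is a potential that vanishes for $t<0$ and has $\|\mu_u\|\le L$.

Fix $\lambda\in\N$, and let $z_{\lambda,j}$ be $\lambda$-correctors of $u_j$. By
Lemma~\ref{lem:qc}(ii), $u_j+z_{\lambda,j}\in\mathcal K(E_i)$ for $j\ge i$. By
Lemmas~\ref{lem:corrector}(iii) and~\ref{lem:qc}(i), $u$ has a
$\lambda$-corrector $z_\lambda$ such that $v_\lambda=u+z_\lambda$ belongs to
$\mathcal K(E_i)$ for all $i$. Hence $v_\lambda\in\mathcal K(E)$.

\emph{Step 2: reduction to a compact set.} Let $\eps>0$. By Lemma~\ref{lem:qc}
and subadditivity, there is an open set $O$ with $\ca(O)<\eps$ such that the
following holds for every $\lambda\in\N$. We have $\tilde v_\lambda\ge1$ on
$E\setminus O$, and some functions
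$\phi_{\lambda,i}\in C_0^\infty(\Omega\times\R)$ converge to $v_\lambda$ in
$W(J)$ and to $\tilde v_\lambda$ uniformly on $(\Omega\times J)\setminus O$. The
set
\[
K=\big\{(x,t)\in(\Omega\times[0,S])\setminus O:
\tilde v_\lambda(x,t)\ge1\text{ for all }\lambda\in\N\big\}
\]
is relatively closed in $\Omega\times\R$. It lies in
$\{\phi_{1,i}\ge\frac12\}$ for large $i$, so it is compact. Since
$E\subset K\cup O$, Lemma~\ref{lem:basic} gives $\oca(E)\le\ca(K)+\eps$. It
remains to prove that $\ca(K)\le L$.

\emph{Step 3: domination.} Let $w$ be a potential with $\spt\mu_w\subset K$. We
claim that $w\le u$ a.e.\ in $\Omega\times J$. Write $\beta=\beta_1$ and
$\Phi=\Phi_1$, and let $0\le\xi\in C_0^\infty(J)$. After multiplying
$\phi_{\lambda,i}$ by constants tending to $1$ and discarding finitely many $i$,
we may assume that $\phi_{\lambda,i}>1$ on $K$.

Fix $\phi=\phi_{\lambda,i}$. Take $\zeta\in C_0^\infty(\{\phi>1\},[0,1])$ with
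$\zeta=1$ on $K$. Apply \eqref{eq:test} with $y=w-\phi$, $\mu=\mu_w$,
$f=-\partial_t\phi$ and $\eta=\xi(1-\zeta)$. We have $\int\eta\dd\mu_w=0$, and
$y<0$ on $\spt\zeta$. Therefore
\[
\iint-\Phi(w-\phi)\xi'+\xi\,\A(\nabla w)\cdot\nabla\beta(w-\phi)
\le-\iint\xi\,\beta(w-\phi)\,\partial_t\phi .
\]
Let $i\to\infty$ and insert \eqref{eq:v}. The term containing
$\lambda z_\lambda\ge0$ is nonpositive on the right-hand side and can be
dropped. We obtain
\[
\iint-\Phi(w-v_\lambda)\xi'
+\xi\big(\A(\nabla w)-\A(\nabla u)+a(\nabla z_\lambda)\big)
\cdot\nabla\beta(w-v_\lambda)\le0 .
\]
By Lemma~\ref{lem:corrector}(ii) we may let $\lambda\to\infty$. The monotonicity
of $\A$ then gives $-\iint\Phi(w-u)\xi'\le0$. So
$t\mapsto\int_\Omega\Phi(w-u)$ is essentially nonincreasing on $J$. It vanishes
for $t<0$, which proves the claim.

Lemma~\ref{lem:mass} now gives $\|\mu_w\|\le\|\mu_u\|\le L$. Hence
$\ca(K)\le L$.
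\end{proof}

Next we remove the bound on time.

\begin{lemma}\label{lem:tail}
Let $E\subset\Omega_\infty$ satisfy $\oca(E\cap\Omega_S)\le L<\infty$ for all
$S<\infty$. Then $\oca(E)\le L$.
\end{lemma}

\begin{proof}
We first show that the nonincreasing function
\[
\omega(S)=\sup_{S<S'<\infty}\oca\big(E\cap(\Omega\times(S,S'))\big)
\]
tends to zero. Otherwise $\omega>\delta$ for some $\delta>0$. Given $N\in\N$ and
$R>0$, we then find intervals $I_i=(s_i,s_i')$, $1\le i\le N$, with
$s_{i+1}>s_i'+R$ and $\oca(E\cap(\Omega\times I_i))>\delta$. Let
$U\subset\Omega_{s_N'}$ be an open set that contains $E\cap\Omega_{s_N'}$ and
has $\ca(U)\le L+1$. Let $u$ be its potential from Lemma~\ref{lem:open}.

For each $i$ there is a potential $w_i$ whose measure has mass $m_i>\delta$ and
compact support in $U\cap(\Omega\times I_i)$. Apply Lemma~\ref{lem:duality} to
$w_i$, with $\phi=u$, $G=\A(\nabla u)$ and $f=0$. By \eqref{eq:energy} and
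Young's inequality,
\[
\delta<m_i\le c\|u(\tau_i)\|_2^2+c\int_{s_i}^{\tau_i}\|\nabla u\|_p^p
\qquad\text{for a.e. }\tau_i\in(s_i',s_i'+R).
\]
By \eqref{eq:energy}, we can choose $\tau_i$ so that also
$\|\nabla u(\tau_i)\|_p^p\le c(L+1)/R$ and $\|u(\tau_i)\|_1\le L+1$. For
$g\in X$ with $0\le g\le1$, the Gagliardo--Nirenberg inequality gives
\[
\|g\|_2^2\le\|g\|_p\|g\|_1^{1/p'}
\le C\|\nabla g\|_p^\vartheta\|g\|_1^{1-\vartheta+1/p'},\qquad
\vartheta=\tfrac{n(p-1)}{n(p-1)+p}.
\]
So for $R$ large, independently of $N$, we have
$c\|u(\tau_i)\|_2^2\le\delta/2$. Summing over $i$ gives
$N\delta/2\le c(L+1)$, which is false for large $N$.

Now let $\eps>0$, and choose $S_i\uparrow\infty$ with
$\omega(S_i)\le2^{-i}\eps$. The time intervals $(0,S_1+1)$ and
$(S_i,S_{i+1}+1)$, $i\ge1$, cover $(0,\infty)$. Subadditivity gives
$\oca(E)\le L+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choquet}]
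Subadditivity and continuity along decreasing compact sets are contained in
Lemma~\ref{lem:basic}. Let $E_j\uparrow E\subset\Omega_\infty$ and
$L=\lim_j\oca(E_j)<\infty$. Lemma~\ref{lem:upward} gives
$\oca(E\cap\Omega_S)\le L$ for every $S$. Hence $\oca(E)=L$ by
Lemma~\ref{lem:tail}.

By Choquet's theorem \cite[Theorem~2.5]{HKM}, a monotone set function with these
two continuity properties is, on every Borel set, the supremum of its values on
compact subsets. As $\oca=\ca$ on compact sets, \eqref{eq:cap2} gives
$\oca(E)=\ca(E)$ for Borel $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
The inequalities of Proposition~\ref{prop:compact} pass to open sets by taking
suprema. They then pass to arbitrary sets, with $\oca$, by taking infima. For
Borel sets, $\oca=\ca$ by Theorem~\ref{thm:choquet}.

Suppose that $\Omega$ is not $p$-hyperbolic. Then there are
$\psi_j\in C_0^\infty(\Omega)$ with $\|\nabla\psi_j\|_p\to0$ and $\psi_j\to1$ in
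$L^p_{\loc}(\R^n)$; see Step~1 in Appendix~\ref{app}. Let
$v\in C_0^\infty(\Omega\times\R)$ satisfy
$\|\partial_tv\|_{\mathcal V'(\Omega_\infty)}<\infty$. Testing with
$\psi_j(x)\xi(t)$ shows that $\int_\Omega v(t)$ is constant for $t>0$, hence
zero. This excludes $v\ge\chi_K$ for nonempty $K\subset\Omega_\infty$. So
$\cv(K,\Omega_\infty)=\infty$, whereas $\ca(K)<\infty$ by
Lemma~\ref{lem:basic}(ii).
\end{proof}

\section{Polar sets in the fast diffusion range}\label{sec:polar}

In this section $1<p<2$. A function $u\colon\Omega_T\to(-\infty,\infty]$ is
\emph{supercaloric} if it is lower semicontinuous, finite on a dense set, and
has the following comparison property. If a weak solution of
$\partial_th=\Delta_ph$ in a cylinder $Q\Subset\Omega_T$ is continuous on
$\overline Q$ and at most $u$ on the parabolic boundary, then it is at most $u$
in $Q$.

The truncations $\min\{u,M\}$ of a supercaloric function lie in
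$L^p_{\loc}(0,T;W^{1,p}_{\loc}(\Omega))$ and are weak supersolutions
\cite[Theorem~2.12]{GKM}. On $\{u<M\}$ we write $\nabla u$ for the gradient of
$\min\{u,M\}$. Let $u\ge1$ in $Q$, and let $g\in C^2([0,\infty))$ be
nondecreasing and eventually constant. Then
\begin{equation}\label{eq:renorm}
\partial_tg(u)-\Div\big(g'(u)a(\nabla u)\big)+g''(u)|\nabla u|^p\ge0
\qquad\text{in }Q.
\end{equation}
To see this, mollify the inequality for a high truncation of $u$ in space and
time, multiply by $g'$ evaluated at the mollified truncation, and pass to the
limit.

The exponent $2-p$ is suggested by the estimate for $\nabla\log u$ noted in
\cite[Section~3]{GKM}. As in \cite{Pe,AS}, we use test functions whose time
derivative contains an $L^1$ term.

\begin{proof}[Proof of Theorem~\ref{thm:polar}\textup{(i)}]
If $u\in L^{2-p}(Q)$, then \eqref{eq:dini} follows from
$\min\{u_+,\lambda\}\le\lambda^{p-1}u_+^{2-p}$.

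The set $\{u=\infty\}$ is Borel. By Theorem~\ref{thm:choquet}, it suffices to
show that $\ca(K)=0$ for compact $K\subset Q\cap\{u=\infty\}$, where $Q$
satisfies \eqref{eq:dini}. Adding a constant does not affect \eqref{eq:dini}, so
we assume $u\ge1$ in $Q$. Put $H(\lambda)=\iint_Q\min\{u,\lambda\}$. The
quotient $H(\lambda)/\lambda$ is nonincreasing. It tends to zero, by
\eqref{eq:dini} and $\frac1{p-1}>1$.

Fix $\zeta,\zeta_1\in C_0^\infty(Q,[0,1])$ with $\zeta=1$ near $K$ and
$\zeta_1=1$ on $Q_0=\spt\zeta$. Test \eqref{eq:renorm} with $\zeta_1^p$, for the
function $g$ given by $g(0)=0$ and $g'(s)=\lambda(1-\frac s{2\lambda})_+^2$. It
satisfies
\[
0\le g'\le-\lambda g''\le\lambda,\qquad g(s)\le\lambda\min\{s,\lambda\},\qquad
-g''\ge\tfrac12\ \text{ on }[0,\lambda].
\]
Young's inequality therefore gives
\begin{equation}\label{eq:cacc}
\iint_{Q_0\cap\{u<\lambda\}}|\nabla u|^p\le C\big(\lambda^p+\lambda H(\lambda)\big),
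\qquad\lambda\ge1.
\end{equation}

Put $b_k=(1+2^{k(1-p)}H(2^k))^{-1/(p-1)}$. Then
$b_k\ge c^{-1}\min\{1,2^kH(2^k)^{-1/(p-1)}\}$, so $\sum_kb_k=\infty$ by
\eqref{eq:dini}. For $j\in\N$ choose $l=l(j)$ with
$s_j:=\sum_{k=j}^lb_k\ge j$. Let $\psi$ be smooth and nondecreasing, with
$\psi=0$ on $[0,\frac12]$ and $\psi=1$ on $[1,\infty)$. Define
\[
g_j(s)=\sum_{k=j}^l\frac{b_k}{s_j}\,\psi(2^{-k}s).
\]
The derivative of the $k$th term is supported in $[2^{k-1},2^k]$. Hence
\eqref{eq:cacc} gives
\begin{align*}
\iint_{Q_0}g_j'(u)^p|\nabla u|^p
&\le C\sum_{k=j}^l\Big(\frac{b_k}{s_j}\Big)^pb_k^{1-p}=Cs_j^{1-p},\\
\iint_{Q_0}|g_j''(u)|\,|\nabla u|^p
&\le C\sum_{k=j}^l\frac{b_k}{s_j}\big(2^{k(p-2)}+2^{-k}H(2^k)\big)
\le C\big(2^{j(p-2)}+2^{-j}H(2^j)\big).
\end{align*}
Both bounds tend to zero. Since $p'>p$ and $g_j'\le1$ for large $j$, the first
one also shows that $g_j'(u)a(\nabla u)\to0$ in $L^{p'}(Q_0)$. Finally,
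$0\le g_j(u)\le1$, and $g_j(u)$ vanishes outside a set of measure at most
$2^{1-j}H(2^{j-1})$, which tends to zero.

By lower semicontinuity, $\phi_j=\zeta g_j(u)$ equals $1$ in a neighborhood of
$K$. By \eqref{eq:renorm}, $\partial_t\phi_j-\Div G_j+f_j\ge0$, where
\[
G_j=\zeta g_j'(u)a(\nabla u),\qquad
f_j=g_j'(u)a(\nabla u)\cdot\nabla\zeta+\zeta g_j''(u)|\nabla u|^p
-g_j(u)\partial_t\zeta .
\]
The estimates above show that $\nabla\phi_j\to0$ in $L^p$, $G_j\to0$ in $L^{p'}$
and $f_j\to0$ in $L^1$. Let $w$ be a potential with $\spt\mu_w\subset K$.
Lemma~\ref{lem:duality}, with $\tau$ after $Q$, gives $\|\mu_w\|=0$ as
$j\to\infty$.
\end{proof}

For sharpness we construct supercaloric functions that are infinite on a
prescribed vertical set. The blow-up rate is that of the infinite point source
solution, see \cite{GKM}, and of the large solutions in \cite{BIV}. Put
$\gamma=\frac p{2-p}$, so that $\gamma(p-1)=\gamma-p$.

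\begin{lemma}\label{lem:example}
Let $F\subset\R^n$ be nonempty, closed and nowhere dense, and let
$d(x)=\dist(x,F)$. There are $M=M(n,p)>0$ and a supercaloric function $u$ in
$\R^n\times(0,\infty)$ with
\[
M\,t^{\frac1{2-p}}d(x)^{-\gamma}\le u(x,t)
\le2^\gamma M\,t^{\frac1{2-p}}d(x)^{-\gamma}.
\]
In particular, $\{u=\infty\}=F\times(0,\infty)$.
\end{lemma}

\begin{proof}
Let $V(x)=M(1-|x|^{p'})^{-\gamma}$ for $|x|<1$, and $V=\infty$ elsewhere. Since
$(\gamma+1)(p-1)=\gamma-1$, in the unit ball we have
$a(\nabla V)=(M\gamma p')^{p-1}(1-|x|^{p'})^{1-\gamma}x$. Thus
\[
\Delta_pV\le(M\gamma p')^{p-1}(n+\gamma p')(1-|x|^{p'})^{-\gamma}
\le\tfrac1{2-p}V
\]
if $M$ is large. By scaling,
\[
h_{y,r}(x,t)=t^{\frac1{2-p}}r^{-\gamma}V\big(\tfrac{x-y}r\big)
\]
is a supersolution in $B_r(y)\times(0,\infty)$. It has the comparison property
in every cylinder $D\times(t_1,t_2)\Subset\R^n\times(0,\infty)$. Indeed, given a
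solution $h$ as in the definition, choose $r'<r$ so that $h_{y,r}>\max h$ for
$|x-y|\ge r'$ and $t\ge t_1$. Then use the comparison principle for weak sub-
and supersolutions \cite[Section~2]{GKM} in
$(D\cap B_{r'}(y))\times(t_1,t_2)$.

The function $u=\inf_{y\notin F}h_{y,d(y)/2}$ inherits the comparison property.
The choice $y=x$ gives the upper bound. If $|x-y|<d(y)/2$, then
$\frac23d(x)\le d(y)\le2d(x)$, which gives the lower bound. It also shows that,
for $x$ near a given point outside $F$, the infimum may be taken over a fixed
compact subset of $\R^n\setminus F$. As $h_{y,d(y)/2}(x,t)$ is jointly
continuous with values in $(0,\infty]$, the function $u$ is continuous for
$x\notin F$. At points of $F\times(0,\infty)$ it is lower semicontinuous by the
lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}\textup{(ii)}]
Put $\lambda_j=2^{j\gamma}$ and $b_j=\lambda_j\Psi(\lambda_j)^{-1/(p-1)}$ for
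$j\ge0$. Since $\Psi$ is nondecreasing, $\sum_jb_j<\infty$. Fix
$0<\eps<\min\{\gamma-p,\,n-p,\,p\}$, and let
\[
\omega_j=\Big(\sum_{i\ge0}b_i2^{-\eps|i-j|}\Big)^{1-p}.
\]
Then
\begin{equation}\label{eq:omega}
\lambda_j^{p-1}\omega_j\le\Psi(\lambda_j),\qquad
2^{-\eps}\le\frac{\omega_{j+1}}{\omega_j}\le2^\eps,\qquad
\sum_j\omega_j^{-\frac1{p-1}}<\infty .
\end{equation}
The numbers $M_j=2^{j(n-p)}\omega_j/\omega_0$ satisfy $M_0=1$ and
$1\le M_{j+1}/M_j\le2^n$.

We build a Cantor set from the closed unit cube. Suppose that $N_j$ closed
dyadic cubes of side $2^{-j}$ have been selected. If $2^nN_j\le M_{j+1}$, select
all their children. Otherwise select one child of each. By induction,
$N_j\le M_j<2^nN_j$. Let $F$ be the intersection of the unions of the selected
cubes, and let $d=\dist(\cdot,F)$. Then
\[
|\{d\le2^{-j}\}|\le3^nN_j2^{-jn}\le C2^{-jp}\omega_j\to0,
\]
so $F$ is nowhere dense. By \eqref{eq:omega}, the sequence
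$\lambda_j2^{-jp}\omega_j=\lambda_j^{p-1}\omega_j$ increases geometrically.
Hence, for every ball $B$,
\begin{equation}\label{eq:dist}
\int_B\min\{d^{-\gamma},\lambda_k\}
\le C\Big(1+\sum_{j=0}^k\lambda_j^{p-1}\omega_j\Big)\le C\Psi(\lambda_k).
\end{equation}

Let $\sigma$ be the probability measure on $F$ obtained by dividing the mass
equally among the selected cubes at each step. Then
$\sigma(B_{2^{-j}}(x))\le4^n/N_j$ for all $x$, and so
\[
\int_0^1\Big(\frac{\sigma(B_r(x))}{r^{n-p}}\Big)^{\frac1{p-1}}\frac{\dd r}r
\le C\sum_j\omega_j^{-\frac1{p-1}}<\infty
\]
uniformly in $x$. Wolff's inequality \cite[Theorem~4.5.2]{AH} bounds
$\|\sigma\|^{p'}_{W^{-1,p'}(\R^n)}$ by a constant times the $\sigma$-integral of
the left-hand side. Thus
\begin{equation}\label{eq:wolff}
\Big|\int\phi\dd\sigma\Big|\le C\|\phi\|_{W^{1,p}(\R^n)}
\qquad\text{for all }\phi\in C_0^\infty(\R^n).
\end{equation}

After a translation and a dilation, which change only the constants, we have
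$F\subset\Omega$. Let $u$ be the function from Lemma~\ref{lem:example}. The
required bound for $\iint_Q\min\{u,\lambda\}$ follows from \eqref{eq:dist} by
choosing $k$ with $\lambda_k\le\lambda<\lambda_{k+1}$.

Let $0<t_1<t_2<S<T$, and let $v$ be admissible for
$\cv(F\times[t_1,t_2],\Omega_S)$. Apply \eqref{eq:wolff} to $v(t)$ multiplied by
a fixed cutoff function that equals $1$ on $F$. As $p<2$, this gives
$1\le C(\|\nabla v(t)\|_p+\|v(t)\|_2)$ for $t_1\le t\le t_2$. Hence
$\|v\|_{\mathcal W(\Omega_S)}$ is bounded away from zero. By
Proposition~\ref{prop:compact}, $\ca(F\times[t_1,t_2])>0$.

For the last assertion take $\Psi(\lambda)=\lambda^{p-1}\log^p(e\lambda)$. Then
$|Q\cap\{u>\lambda\}|\le C\lambda^{p-2}\log^p(e\lambda)$, so
$u\in L^s_{\loc}$ for all $s<2-p$.
\end{proof}

\begin{remark}\label{rem:polar}
For $n=1$, let $F$ be a point. Then \eqref{eq:wolff} holds for the Dirac
measure, so the polar set in Lemma~\ref{lem:example} has positive capacity,
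while $u\in L^s_{\loc}$ for all $s<\frac{2-p}p$. In any dimension, a nowhere
dense $F$ of positive measure gives a supercaloric function that is infinite on
a set of positive Lebesgue measure.
\end{remark}

\appendix
\section{Smooth approximation in arbitrary open sets}\label{app}

\begin{lemma}\label{lem:approx}
Let $0<T\le\infty$, and let $\Omega$ be $p$-hyperbolic if $T=\infty$. Let
$K\subset\Omega_T$ be compact, and let $U\Subset\Omega_\infty$ be an open
neighborhood of $K$. Suppose that $v\in\X(\R)$ satisfies $v\ge\chi_U$ a.e.\ and
$\partial_tv=\Div F$ with $F\in L^{p'}(\Omega\times\R)$. Suppose also that, for
some time $\tau$ and some ball $B\subset\R^n$,
\begin{equation}\label{eq:trace}
\Big|\int_\Omega v(\tau)\phi\Big|\le C\big(\|\nabla\phi\|_p+\|\phi\|_{L^p(B)}\big)
\qquad\text{for all }\phi\in C_0^\infty(\Omega).
\end{equation}
Then
\[
\cv(K,\Omega_T)\le\iint\big(|\nabla v|^p+|F|^{p'}\big)+\sup_t\|v(t)\|_2^2 .
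\]
\end{lemma}

\begin{proof}
\emph{Step 1: two dual norms.} Fix $0\le\theta\in C_0^\infty(\Omega)$ with
$\int\theta=1$. Let $Z$ be the completion of $C_0^\infty(\Omega)$ in the norm
$\|\nabla\phi\|_p+\int\theta|\phi|$. By Poincar\'e's inequality on balls of
$\R^n$, this norm is equivalent to $\|\nabla\phi\|_p+|\int\theta\phi|$, and it
controls $\|\phi\|_{L^p(B')}$ for every ball $B'$. So $Z$ is reflexive and
$X\hookrightarrow Z\hookrightarrow W^{1,p}_{\loc}(\R^n)$. Put
\[
\|g\|_*=\sup\Big\{\int_\Omega g\phi:\phi\in C_0^\infty(\Omega),\
\|\nabla\phi\|_p\le1\Big\}\ge\|g\|_{Z'} .
\]
If $\Omega$ is $p$-hyperbolic, then
\begin{equation}\label{eq:norms}
\|g\|_*\le C\|g\|_{Z'} .
\end{equation}
Otherwise there are $\psi_j\in C_0^\infty(\Omega)$ with $\int\theta\psi_j=1$ and
$\|\nabla\psi_j\|_p\to0$. They converge in $Z$ to the constant $1$. In this case
$\|g\|_*<\infty$ implies $\langle g,1\rangle=0$. Conversely, \eqref{eq:norms}
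holds whenever $\langle g,1\rangle=0$, since $\phi$ may then be replaced by
$\phi-\int\theta\phi$.

\emph{Step 2: approximation in space.} Let $g\in X\cap Z'$ be nonnegative, with
$g\ge1$ a.e.\ near a compact set $D\subset\Omega$. We claim that $g$ is a limit,
in both $X$ and $Z'$, of functions $\psi\in C_0^\infty(\Omega)$ with
$\psi\ge\chi_D$.

Take $\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le g$ and $\zeta=1$ near $D$.
Take $\phi_l\in C_0^\infty(\Omega)$ with $\phi_l\to g$ in $X$. The functions
$g_l=\min\{g,\max\{\phi_l,\zeta\}\}$ are bounded and have compact support. They
satisfy $\zeta\le g_l\le g$ and converge to $g$ in $X$. Moreover,
\[
\Big|\int_\Omega g_l\phi\Big|\le\int_\Omega g|\phi|\le\|g\|_{Z'}\|\phi\|_Z .
\]
Hence $g_l\rightharpoonup g$ in $Z'$. By Mazur's lemma, suitable convex
combinations converge in both norms. Each combination is bounded, compactly
supported and at least $\zeta$. Its mollifications converge in $X$ and in
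$L^{p'}$, with supports in a fixed compact set, and hence also in $Z'$. This
proves the claim.

\emph{Step 3: large times.} With $b(t)=\|F(t)\|_{p'}$ we have
\begin{equation}\label{eq:b}
\|v(t)-v(s)\|_*\le\int_s^tb\qquad\text{for }s<t .
\end{equation}
By \eqref{eq:trace}, $v$ is therefore continuous with values in $Z'$.

If $T=\infty$, then \eqref{eq:norms}, \eqref{eq:b} and H\"older's inequality
give $\|v(t)\|_*=o(t^{1/p})$ as $t\to\infty$. Let $\xi$ equal $1$ for $t\le R$,
vanish for $t\ge2R$, and be affine in between. Then
\[
\int|\xi'|^{p'}\|v\|_*^{p'}\dd t=R^{1-p'}o(R^{p'-1})=o(1)
\qquad\text{as }R\to\infty .
\]
We replace $v$ by $\xi v$ and $b$ by $b+|\xi'|\,\|v\|_*$, with $R$ large. This
preserves \eqref{eq:b} and $v\ge\chi_U$, and increases $\int b^{p'}$ by an
arbitrarily small amount. So for $T=\infty$ we may assume that $v$ vanishes for
large times.

\emph{Step 4: discretization in time.} Let
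$0<4\delta<\dist(K,\R^{n+1}\setminus U)$, and put
$g_i=\delta^{-1}\int_{i\delta}^{(i+1)\delta}v\dd t\in X\cap Z'$ for $i\ge0$. Then
$\|g_i\|_2\le\sup_t\|v(t)\|_2$. By Jensen's inequality and \eqref{eq:b},
\begin{equation}\label{eq:discrete}
\delta\sum_i\|\nabla g_i\|_p^p\le\iint|\nabla v|^p,\qquad
\delta\sum_i\Big\|\frac{g_{i+1}-g_i}\delta\Big\|_*^{p'}\le\int b^{p'} .
\end{equation}
Moreover, $g_i\ge1$ a.e.\ near the compact set
\[
D_i=\{x:(x,t)\in K\text{ for some }t\text{ with }|t-i\delta|\le2\delta\}.
\]
If $T<\infty$, fix $N$ with $N\delta>T+\delta$. If $T=\infty$, fix $N$ such that
$v$ vanishes for $t\ge(N-1)\delta$.

For $0\le i\le N$, Step~2 provides $\psi_i\in C_0^\infty(\Omega)$ with
$\psi_i\ge\chi_{D_i}$ that are as close to $g_i$ in $X$ and $Z'$ as we wish. We
take $\psi_N=0$ if $T=\infty$. If $\Omega$ is not $p$-hyperbolic, then
$\langle g_i,1\rangle$ is independent of $i$ by \eqref{eq:b}. Adding small
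nonnegative multiples of $\theta$, we then arrange that $\int\psi_i$ is
independent of $i$ too. In either case \eqref{eq:norms} applies, and shows that
$\|(\psi_{i+1}-\psi_i)-(g_{i+1}-g_i)\|_*$ is as small as we wish.

Let $\phi(x,t)=\sum_{i=0}^N(1-|t/\delta-i|)_+\psi_i(x)$. This function is
nonnegative and has compact support in $\Omega\times\R$. It satisfies
$\phi(x,s)\ge1$ whenever $(x,t)\in K$ and $t\le s\le t+\delta$. By convexity and
\eqref{eq:discrete}, the quantity
\[
\int_0^{T+\delta}\big(\|\nabla\phi\|_p^p+\|\partial_t\phi\|_*^{p'}\big)\dd t
+\sup_t\|\phi(t)\|_2^2
\]
exceeds the asserted bound by an arbitrarily small amount at most.

Finally, let $\hat\phi(x,t)=\int\rho(s)\phi(x,t+s)\dd s$, where
$0\le\rho\in C_0^\infty(0,\delta)$ and $\int\rho=1$. Then
$\hat\phi\in C_0^\infty(\Omega\times\R)$ and $\hat\phi\ge\chi_K$. By the
inequalities of Jensen and H\"older, $\|\hat\phi\|_{\mathcal W(\Omega_T)}$ is at
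most the displayed quantity.
\end{proof}

\end{document}
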